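\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\dist}{dist}
\def\S{\mathbb S^d}
\def\R{\mathbb R}
\def\P{\mathcal P}
\def\F{\mathcal F}
\def\eps{\varepsilon}

\title[The Bochner--Riesz problem for $h$-harmonic expansions]{The Bochner--Riesz problem for $h$-harmonics and for orthogonal polynomials on the disc and the triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the critical index of Ces\`aro summability in $L^p$, for all $1\le p\le\infty$, of $h$-harmonic expansions on the two-dimensional sphere. The reflection group and the nonnegative multiplicity are arbitrary. This also settles the problem for the classical orthogonal polynomials on the disc and the triangle. In higher dimensions we reduce the problem to the unweighted Carleson--Sj\"olin estimate, and obtain the sharp index well beyond the Stein--Tomas range.
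\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Two earlier works are related to this paper. In the first, Dai and Xu \cite{DX1} studied the Bochner--Riesz problem for $h$-harmonics associated with the group $\mathbb Z_2^{d+1}$, and for orthogonal polynomials on the ball and the simplex. Continuing the work of Li and Xu \cite{LX} on $p=1,\infty$, they identified the expected critical index in $L^p$ and proved it correct in a range of Stein--Tomas type. For the unweighted sphere that range is due to Sogge \cite{So}, who also treated all $p$ on $\mathbb S^2$. As far as we know, the weighted problem has remained open for the other values of $p$, even for Lebesgue measure on the disc or the triangle. Less is known for other reflection groups, where there is no usable explicit kernel; see Xu \cite{X97,X21}.

The second work is Langowski's study \cite{L} of symmetrized Jacobi expansions, based on the scheme of Nowak and Stempak \cite{NS}. There one adjoins a reflected copy of the interval, and the Jacobi operator is replaced by one built from a skew-adjoint differential-difference derivative. The kernels are estimated through the product formula of Dijksma and Koornwinder \cite{DK}, and results for the original expansions are read off by restriction to even functions.

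Our aim is to solve the Bochner--Riesz problem in dimension two, and to reduce it to the unweighted problem in general. In a spirit similar to \cite{L}, we keep all reflected copies of a kernel together. The resulting vector satisfies a first order system, and this system does the work of an explicit formula.

Let $d\ge2$, and let $R$ be a root system of unit vectors in $\R^{d+1}$, with positive part $R_+$, reflections $\sigma_\alpha$ and reflection group $W$. Let $\kappa\ge0$ be a $W$-invariant function on $R$. Write $\alpha(x)=\langle\alpha,x\rangle$ and
$$
h(x)=\prod_{\alpha\in R_+}|\alpha(x)|^{\kappa(\alpha)},\qquad
\gamma=\sum_{\alpha\in R_+}\kappa(\alpha),\qquad
\gamma_*=\max_{x\in\S}\sum_{\alpha\in R_+,\ \alpha(x)=0}\kappa(\alpha).
$$
On $\S$ we use the probability measure $d\mu=c\,h^2dx$, where $dx$ is surface measure. Its largest local dimension, and the expected critical index, are
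$$
N=d+2\gamma_*,\qquad \delta(p)=\max\Big\{N\Big|\frac1p-\frac12\Big|-\frac12,\,0\Big\}.
$$
We consider three families of expansions.
\begin{itemize}
\item[(i)] Spherical $h$-harmonics, that is, orthogonal polynomials in $L^2(\S,\mu)$.
\item[(ii)] Orthogonal polynomials on the unit ball of $\R^d$ for the weight $h(x)^2(1-|x|^2)^{\kappa_0-1/2}$. Here $\kappa_0\ge0$ and $h$ comes from a root system in $\R^d$.
\item[(iii)] Orthogonal polynomials on the simplex $\{x_i\ge0,\ x_0+\dots+x_d=1\}$ for the weight $\prod x_i^{\kappa_i-1/2}$, where $\kappa_i\ge0$.
\end{itemize}

Theorem \ref{thm:main} states that Ces\`aro means of order $\delta>0$ converge in $L^p$ if and only if $\delta>\delta(p)$. It holds for every $p$ when $d=2$, and for
$$
\Big|\frac1p-\frac12\Big|\ge\frac1{4\gamma_*+\lceil(3d+1)/2\rceil}
$$
in general. In \cite{DX1} the denominator is $2\gamma_*+d+1$ and $W=\mathbb Z_2^{d+1}$. A complete solution corresponds to the denominator $4\gamma_*+2d$. For $d\ge3$ we do not reach it. However, by Theorem \ref{thm:cond}, it would follow from the conjectured Carleson--Sj\"olin estimate on the unweighted sphere.

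The proof starts with the usual dyadic decomposition of the kernel. We show that each piece, after conjugation by $h$, is a superposition of zonal operators on the \emph{unweighted} sphere, composed with reflections and bounded multiplications. These operators are estimated by interpolating, with change of measure \cite{SW}, between the Carleson--Sj\"olin estimate and $L^2$ estimates with the weights $|\alpha(x)|^{-b}$, $b<1$. Weighted $L^2$ estimates of this kind go back, in the Euclidean case, to Hirschman \cite{Hi}. The first order system for the Dunkl kernel was used by R\"osler and de Jeu \cite{RdJ} to obtain asymptotics, and by Langen \cite{La} to obtain bounds for a regular spectral variable. We need a bound uniform in both variables, and include a proof.

Section \ref{sec:prel} states the results and reduces them to three propositions and a transference theorem. The propositions rest on $L^2$ arguments and are proved in Section \ref{sec:L2}. The transference theorem is the main step and occupies Section \ref{sec:ker}.

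The norm in $L^p(\mu)$ is denoted by $\|\cdot\|_p$, and $B(x,r)$ is a geodesic ball. We write $X\lesssim Y$ if $X\le CY$, and $X\simeq Y$ if also $Y\lesssim X$. The constants may depend on $R$, $\kappa$, the exponents, $\eps$, $M$, and bounds for finitely many derivatives of an amplitude. They never depend on degrees, radii or points. The Fourier transform is $\F$.

\section{Preliminaries and statement of main results}\label{sec:prel}

We assume that $R$ spans $\R^{d+1}$. This can be arranged by adding orthogonal roots of multiplicity zero. The following facts can be found in \cite{DuX,DX2}. The Dunkl operators are
$$
D_\xi f(x)=\partial_\xi f(x)+\sum_{\alpha\in R_+}\kappa(\alpha)\alpha(\xi)\frac{f(x)-f(\sigma_\alpha x)}{\alpha(x)}.
$$
The intertwining operator $V$ preserves homogeneous polynomials of each degree and satisfies $D_\xi V=V\partial_\xi$. By R\"osler's theorem \cite{Ro}, $Vf(y)$ is the integral of $f$ against a probability measure on the convex hull of $Wy$. The Dunkl kernel $E(x,y)=V[e^{\langle x,\cdot\rangle}](y)$ is symmetric and satisfies
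$$
E(wx,wy)=E(x,y),\qquad D_\xi E(\cdot,y)=\langle\xi,y\rangle E(\cdot,y),\qquad |E(ix,y)|\le1 .
$$

Put $\lambda=\gamma+(d-1)/2$. Let $\P_j^{a,b}=P_j^{a,b}/P_j^{a,b}(1)$ be the normalized Jacobi polynomials, $\P_j=\P_j^{\lambda-1/2,\lambda-1/2}$, and $Z_j=\frac{j+\lambda}\lambda C_j^\lambda$. Given $k\in C[-1,1]$, let $T_k$ be the operator whose kernel with respect to $\mu$ is
$$
K_k(x,y)=V[k(\langle x,\cdot\rangle)](y).
$$
This kernel is symmetric and satisfies $K_k(wx,wy)=K_k(x,y)$. By Xu's addition formula \cite{X97}, $T_{Z_j}$ is the orthogonal projection $\proj_j$ onto the $h$-harmonics of degree $j$. We denote its kernel by $P_j(x,y)$. More generally,
$$
T_k=\sum_j\widehat k(j)\proj_j,\qquad \widehat k(j)=c_\lambda\int_0^\pi k(\cos\theta)\P_j(\cos\theta)\sin^{2\lambda}\theta\,d\theta,
$$
and
\begin{equation}\label{young}
\|T_k\|_{p\to p}\le c_\lambda\int_0^\pi|k(\cos\theta)|\sin^{2\lambda}\theta\,d\theta,\qquad 1\le p\le\infty.
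\end{equation}
If $k(\cos\theta)=0$ for $\theta>t$, then $K_k(x,y)=0$ for $\dist(y,Wx)>t$.

We have $\mu(B(x,t))\simeq t^d\prod_{R_+}(|\alpha(x)|+t)^{2\kappa(\alpha)}$ for $t\le1$. By compactness there is $c_0\in(0,1/2)$ such that, for every $x\in\S$, the roots with $|\alpha(x)|\le2c_0$ have a common zero on $\S$. The positive ones among them have total multiplicity at most $\gamma_*$. Hence
\begin{equation}\label{vol}
(t/t')^d\lesssim\frac{\mu(B(x,t))}{\mu(B(x,t'))}\lesssim(t/t')^N,\qquad 0<t'\le t\le1.
\end{equation}

The Ces\`aro means are
$$
S_n^\delta=\sum_{j=0}^n\frac{A^\delta_{n-j}}{A_n^\delta}\proj_j,\qquad A_n^\delta=\binom{n+\delta}n.
$$
They converge in norm on $L^p(\mu)$ (on $C(\S)$ if $p=\infty$) exactly when they are uniformly bounded. By \cite{X97} this is so for all $p$ when $\delta>\lambda$.

\begin{thm}\label{thm:main}
Let $\delta>0$ and $1\le p\le\infty$. Assume that $d=2$, or that
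$|1/p-1/2|\ge(4\gamma_*+\lceil(3d+1)/2\rceil)^{-1}$. Then $\sup_n\|S_n^\delta\|_{p\to p}<\infty$ if and only if $\delta>\delta(p)$.
\end{thm}

\begin{cor}\label{cor:main}
The same holds for the expansions (ii) and (iii). For (ii), $\gamma_*$ is that of the weight $|x_0|^{\kappa_0}h(x)$ on $\S$. For (iii), $\gamma_*=\sum\kappa_i-\min\kappa_i$.
\end{cor}

For Lebesgue measure we get $N=3$ on the disc and $N=4$ on the triangle. Thus the means of all positive orders converge exactly for $3/2\le p\le3$ on the disc, and exactly for $8/5\le p\le8/3$ on the triangle.

To state the general result behind Theorem \ref{thm:main} we need a definition. From now on
$$
n\ge1,\qquad 1/n\le r\le1,\qquad L=nr,\qquad \lambda_0=(d-1)/2.
$$

\begin{defin}
A $\lambda$-wave with amplitude $g\in C_c^\infty([1/4,3])$ is the function $k$ given by
$$
k(\cos\theta)=n^\lambda r^{-\lambda-1}e^{-in\theta}g(\theta/r),\qquad 0\le\theta\le\pi.
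$$
For a $\lambda_0$-wave $G$ we put $U_Gf(x)=\int_{\S}G(\langle x,y\rangle)f(y)\,dy$.
\end{defin}

We say that $(\mathrm{CS}_q)$ holds if for each $\eps>0$ there is $M$ such that, uniformly in $n$ and $r$,
$$
\|U_G\|_{L^q(dx)\to L^q(dx)}\lesssim\|g\|_{C^M}L^{(d-1)/2-d/q+\eps}.
$$
This is the Carleson--Sj\"olin estimate on the unweighted sphere. It is known for
\begin{equation}\label{qd}
q=2\,\frac{3d+1}{3d-3}\quad(d\text{ odd}),\qquad q=2\,\frac{3d+2}{3d-2}\quad(d\text{ even}).
\end{equation}
Indeed, localize to balls of radius $\simeq r$ and dilate by $1/r$. Then $U_G$ becomes $L^{(d-1)/2}$ times an oscillatory integral operator with parameter $L$ and phase $r^{-1}\dist(rx,ry)$. These phases form a smooth compact family for $0\le r\le1$, and the amplitude is supported away from the diagonal and from antipodal pairs. With one coordinate of $y$ frozen, they are positive-definite H\"ormander phases. For such phases and $q$ as in \eqref{qd}, Guth, Hickman and Iliopoulou \cite[Theorem 1.2 and Section 1.2]{GHI} prove the bound $L^{-d/q+\eps}$, with uniform constants. The case $d=2$, $q=4$ goes back to \cite{CS,Ho}, and $d=3$ to \cite{Lee}.

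\begin{thm}\label{thm:cond}
Assume $(\mathrm{CS}_q)$ for some finite $q\ge2d/(d-1)$. Then the equivalence in Theorem \ref{thm:main} holds whenever
\begin{equation}\label{range}
\Big|\frac1p-\frac12\Big|\ge\Big(4\gamma_*+\frac{2q}{q-2}\Big)^{-1}.
\end{equation}
If $q=2d/(d-1)$, it holds for all $1\le p\le\infty$.
\end{thm}

In view of \eqref{qd}, this contains Theorem \ref{thm:main}. The necessity part is the following statement.

\begin{prop}\label{prop:nec}
If $0<\delta\le\delta(p)$, then the $S_n^\delta$ are not uniformly bounded on the subspace of $W$-invariant functions in $L^p(\mu)$.
\end{prop}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Lifting to $\S$ identifies (ii) with the $h$-harmonic expansions of functions even in $x_0$, and preserves degrees \cite{DuX}. So Theorem \ref{thm:main} and Proposition \ref{prop:nec} apply.

The substitution $x_i=y_i^2$ identifies (iii) with expansions of $\mathbb Z_2^{d+1}$-invariant functions, degree $j$ corresponding to degree $2j$. The family of Riesz means $\sum_j(1-j/t)_+^\delta\proj_j$, $t>0$, is unchanged by this doubling. By M.~Riesz's theorem \cite[Theorem 58]{Ha}, these means sum the same numerical series as the Ces\`aro means of order $\delta$. Apply this to $\sum_j\langle\proj_jf,f'\rangle$ and use the uniform boundedness principle. It follows that, for $p<\infty$ and on either domain, the two families are uniformly bounded simultaneously. The case $p=\infty$ is dual to $p=1$.
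\end{proof}

We shall derive the sufficiency part from an estimate for single waves.

\begin{thm}\label{thm:wave}
Assume $(\mathrm{CS}_q)$, and let $p\ge2$ be as in Theorem \ref{thm:cond}. If $k$ is a $\lambda$-wave with amplitude supported in $[1/2,2]$, then $\|T_k\|_{p\to p}\lesssim L^{\delta(p)+\eps}$ for each $\eps>0$.
\end{thm}

The reduction uses a standard form of the asymptotics of Jacobi polynomials.

\begin{lem}\label{lem:jac}
Fix $a,b\ge-1/2$ and $M$. For $j\ge0$, $0<r\le1$ and $t\in[1/4,3]$,
$$
\P_j^{a,b}(\cos rt)=(1+jr)^{-a-1/2}\sum_\pm e^{\pm ijrt}g_\pm(t),\qquad\|g_\pm\|_{C^M}\lesssim1.
$$
\end{lem}

\begin{proof}
Let $y(t)=(r^{-1}\sin\frac{rt}2)^{a+1/2}(\cos\frac{rt}2)^{b+1/2}\P_j^{a,b}(\cos rt)$ and $j'=j+(a+b+1)/2$. By \cite[(4.24.2)]{Sz}, $y''+((j'r)^2+v)y=0$, where $v$ and its derivatives are uniformly bounded. By \cite[(7.32.5), (4.21.7)]{Sz},
$$
|y|+(1+jr)^{-1}|y'|\lesssim(1+jr)^{-a-1/2}.
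$$
If $jr$ is bounded, this suffices, with $g_-=0$. Otherwise, expand $y$ in the two WKB solutions $e^{\pm ij'rt}(1+O(1/jr))$, for which the error bound holds in $C^M$.
\end{proof}

\begin{proof}[Proof of the sufficiency in Theorem \ref{thm:cond}]
By duality we may take $p\ge2$. The connection formula \cite[(9.4.3)]{Sz} gives
$$
J:=\sum_{j=0}^n\frac{A_{n-j}^\delta}{A_n^\delta}\,b_n(j)Z_j=c_nP_n^{\lambda+\delta+1/2,\,\lambda-1/2},\qquad
b_n(j)=\frac{\Gamma(n+j+2\lambda+1+\delta)}{n^\delta\,\Gamma(n+j+2\lambda+1)},
$$
with $c_n\simeq n^{\lambda+1/2-\delta}$. Let $\eta\in C_c^\infty(\R)$ equal $1$ on $[0,1]$. Then $S_n^\delta$ is $T_J$ composed with the multiplier $\eta(j/n)/b_n(j)$. This multiplier is supported in $j\lesssim n$, and its differences of order $l$ are $O(n^{-l})$. Summation by parts against Ces\`aro means of integer order above $\lambda$ shows that it is uniformly bounded on $L^p(\mu)$. So it suffices to bound $T_J$.

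Split $J(\cos\theta)$ smoothly into pieces supported where $\theta\in[r/2,2r]$ or $\pi-\theta\in[r/2,2r]$, with $r\in[1/n,1]$ dyadic. The remainder is supported within $2/n$ of $\{0,\pi\}$ and is $O(n^{2\lambda+1})$, so \eqref{young} controls it.

By Lemma \ref{lem:jac}, a piece of the first kind is $L^{-\delta}$ times the sum of a wave and a complex conjugate of a wave. Since $P_n^{a,b}(-u)=(-1)^nP_n^{b,a}(u)$, a piece of the second kind has the same form in the variable $\pi-\theta$, with the factor $n^{-\delta}r\le L^{-\delta}$. Complex conjugation of $k$ does not change $\|T_k\|_{p\to p}$. Neither does replacing $k(u)$ by $k(-u)$, because $\mu$ is even. Thus
$$
\|T_J\|_{p\to p}\lesssim1+\sum_r(nr)^{\delta(p)+\eps-\delta}\lesssim1
$$
when $\eps<\delta-\delta(p)$.
\end{proof}

Theorem \ref{thm:wave} in turn follows from the next three results.

\begin{prop}\label{prop:point}
Let $k$ be as in Theorem \ref{thm:wave} and $2\le p\le\infty$. Then
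$$
|T_kf(x)|\lesssim L^{(N-1)/2}\mu(B(x,r))^{-1/p}\,\big\|f\,\mathbf 1_{\{\dist(\cdot,Wx)\le2r\}}\big\|_p .
$$
\end{prop}

\begin{prop}\label{prop:L2}
Let $0\le b<1$, let $\alpha$ be a unit vector, and let $G$ be a $\lambda_0$-wave. The norm of $U_G$ on $L^2(|\alpha(x)|^{-b}dx)$ is $\lesssim\|g\|_{C^M}$, for some $M=M(d)$.
\end{prop}

Call $h_1=\prod_{\alpha\in R_1}|\alpha(\cdot)|^{\kappa(\alpha)}$ a \emph{local weight} if $R_1\subset R_+$ and $\gamma_1:=\sum_{R_1}\kappa(\alpha)\le\gamma_*$.

\begin{thm}\label{thm:trans}
Let $2<p<\infty$ and $\beta\ge0$. Suppose that for some $M$, all local weights $h_1$ and all $\lambda_0$-waves $G$, the norm of $U_G$ on $L^p(h_1^{2-p}dx)$ is $\lesssim\|g\|_{C^M}L^\beta$. Then
$$
\|T_k\|_{p\to p}\lesssim L^\beta\log^{d+1}(2+L)
$$
for $k$ as in Theorem \ref{thm:wave}.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:wave}]
Put $s=1-2/p$, $s_q=1-2/q$ and $s_*=(2\gamma_*+1/s_q)^{-1}$. Then \eqref{range} reads $s\ge s_*$.

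First let $0<s<s_*$, and set $\vartheta=1-s/s_q$. Then $1/p=(1-\vartheta)/q+\vartheta/2$ and $2\gamma_*s<\vartheta$. For a local weight, $b=2\gamma_1s/\vartheta$ is therefore less than $1$, and $h_1^{-2s/\vartheta}$ is a weighted geometric mean of the functions $|\alpha(\cdot)|^{-b}$, $\alpha\in R_1$. By Proposition \ref{prop:L2} and the Stein--Weiss theorem, $U_G$ is uniformly bounded on $L^2(h_1^{-2s/\vartheta}dx)$.

Interpolate this with $(\mathrm{CS}_q)$. Since $ps=p-2$, we obtain the hypothesis of Theorem \ref{thm:trans} with any exponent greater than
$$
\beta(s)=(1-\vartheta)\frac{ds_q-1}2=\frac s2\Big(d-\frac1{s_q}\Big).
$$
Hence $\|T_k\|_{p\to p}\lesssim L^{\beta(s)+\eps}$ for $0<s<s_*$. If $q=2d/(d-1)$, then $\beta(s)=0$. Together with the case $p=2$ (Lemma \ref{lem:mult} below), this covers $s<s_*$.

Next, $\beta(s_*)=(Ns_*-1)/2$, and Proposition \ref{prop:point} gives the exponent $(N-1)/2$ at $s=1$. Interpolating between $s=1$ and values just below $s_*$, we get the exponent $(Ns-1)/2+\eps=\delta(p)+\eps$ for all $s\ge s_*$.
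\end{proof}

\section{$L^2$ estimates and the necessary condition}\label{sec:L2}

We begin with the spectral localization of waves. The lemma applies also to $\kappa=0$, $\lambda=\lambda_0$.

\begin{lem}\label{lem:mult}
For every $M$ there is $M'$ such that every $\lambda$-wave satisfies
$$
|\widehat k(j)|+r^{-1}|\widehat k(j)-\widehat k(j+1)|\lesssim\|g\|_{C^{M'}}(1+r|j-n|)^{-M}.
$$
\end{lem}

\begin{proof}
We have
$$
\widehat k(j)=c_\lambda L^\lambda\int e^{-iLt}g(t)\,(r^{-1}\sin rt)^{2\lambda}\,\P_j(\cos rt)\,dt.
$$
Insert Lemma \ref{lem:jac}, integrate by parts, and use $L\le(1+jr)(1+r|j-n|)$. For the difference, argue in the same way with the identity \cite[(4.5.4)]{Sz}
$$
\P_j(u)-\P_{j+1}(u)=\frac{2j+2\lambda+1}{2\lambda+1}\,(1-u)\,\P_j^{\lambda+1/2,\lambda-1/2}(u).
$$
The additional factor is $(j+1)r^2/(1+jr)\le r$.
\end{proof}

The next lemma is a first use of the reflected copies of a kernel.

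\begin{lem}\label{lem:diag}
For $x\in\S$ and $j\ge0$, $P_j(x,x)\lesssim\big[(j+1)\,\mu(B(x,\frac1{j+1}))\big]^{-1}$.
\end{lem}

\begin{proof}
Let $k$ be a polynomial. Apply to $K_k(x,\cdot)$ the operator
$$
\sum_iy_iD_{e_i}=y\cdot\nabla+\sum_{R_+}\kappa(\alpha)(1-\sigma_\alpha).
$$
The left side gives $\langle x,y\rangle K_{k'}$, and $y\cdot\nabla K_k=K_{uk'(u)}$. Setting $y=x$, we get
$$
K_{(1-u)k'(u)}(x,x)=\sum_{R_+}\kappa(\alpha)\big(K_k(x,x)-K_k(x,\sigma_\alpha x)\big).
$$
Take $k=C_j^\lambda+C_{j+1}^\lambda$. Then $K_k$ is positive definite and $W$-invariant, so the right side is nonnegative. The differentiation formulas for Gegenbauer polynomials give
$$
(1-u)k'=(j+2\lambda)C_j^\lambda-(j+1)C_{j+1}^\lambda=(j+2\lambda)C_j^\lambda(1)(\P_j-\P_{j+1}).
$$
Hence $K_{\P_j}(x,x)=P_j(x,x)/Z_j(1)$ is nonincreasing in $j$. As $Z_j(1)\simeq(j+1)^{2\lambda}$, it follows that
$$
(j+1)P_j(x,x)\lesssim\sum_{i\le j}P_i(x,x).
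$$
The last sum is the supremum of $|f(x)|^2$ over polynomials of degree at most $j$ with $\|f\|_2=1$. For a doubling weight, Dai's maximal inequality for polynomials \cite{Dai} gives $|f(x)|^2\mu(B(x,\frac1{j+1}))\lesssim\|f\|_2^2$; see also \cite[Chapter 5]{DX2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:point}]
By Lemma \ref{lem:diag} and \eqref{vol}, $P_j(x,x)\lesssim r(1+jr)^{N-1}/\mu(B(x,r))$. Lemma \ref{lem:mult} then gives
$$
\|K_k(x,\cdot)\|_2^2=\sum_j|\widehat k(j)|^2P_j(x,x)\lesssim\frac{L^{N-1}}{\mu(B(x,r))}.
$$
The function $K_k(x,\cdot)$ is supported in $\{\dist(\cdot,Wx)\le2r\}$, a set of measure $\lesssim\mu(B(x,r))$. H\"older's inequality finishes the proof.
\end{proof}

For Proposition \ref{prop:L2} we need a bound for ultraspherical polynomials that is uniform in the parameter. Let $m\ge0$, let $\pi_i$ be the orthonormal polynomials for $(1-t^2)^mdt$ on $(-1,1)$, and put $u_i=(1-t^2)^{m/2}\pi_i$. The recurrence coefficients satisfy
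$$
a_i^2=\frac{(i+1)(i+2m+1)}{(2i+2m+1)(2i+2m+3)}\simeq\frac{i+1}{i+m+1}\simeq a_{i+1}^2 .
$$

\begin{lem}\label{lem:slab}
Uniformly in $i$, $m$ and $0<\rho\le1$, we have $\int_{-\rho}^\rho u_i^2\,dt\lesssim\rho/a_i$.
\end{lem}

\begin{proof}
The function $y(\varphi)=\pi_i(\sin\varphi)(\cos\varphi)^{m+1/2}$ has norm one in $L^2(-\pi/2,\pi/2)$. It solves $y''+Qy=0$, where
$$
Q=\omega^2-(m^2-\tfrac14)\tan^2\varphi,\qquad\omega^2=(i+m+\tfrac12)^2-m^2+\tfrac14\simeq(i+1)(i+m+1).
$$
For a small absolute constant $c$, we have $Q\simeq\omega^2$ on $I=[-ca_i,ca_i]$, and $Q$ is monotone on each half of $I$. The energy $e=y^2+y'^2/Q$ satisfies $|e'|\le|Q'/Q|e$. Hence $e\simeq e(0)$ on $I$.

Since $\omega|I|\gtrsim1$, the following holds for the norms in $L^2(I)$:
$$
\|y'\|^2\lesssim\|y\|\,\|y''\|+|I|^{-2}\|y\|^2\lesssim\omega^2.
$$
Thus $\int_Ie\lesssim1$, and so $y^2\lesssim1/a_i$ on $I$. This proves the claim for $\rho\le\sin(ca_i)$. For larger $\rho$ it is trivial.
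\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:L2}]
Let $\Pi_j$ be the projection onto ordinary spherical polynomials of degree at most $j$. Up to a constant factor,
$$
U_G=\sum_j\big(\widehat G(j)-\widehat G(j+1)\big)\Pi_j.
$$
By Lemma \ref{lem:mult} the coefficients have $\ell^1$ norm $\lesssim\|g\|_{C^M}$. So it suffices to bound $\Pi_j$ uniformly in $j$.

Put $t=\alpha(x)$, and let $\chi_l$ be the indicator of $\{2^{-l-1}<|t|\le2^{-l}\}$, $l\ge0$. We claim that
\begin{equation}\label{offdiag}
\|\chi_l\Pi_j\chi_{l'}\|_{L^2(dx)\to L^2(dx)}\lesssim2^{-|l-l'|/2}.
\end{equation}
The weight is $\simeq2^{lb}$ on the support of $\chi_l$, and $b<1$. So the proposition follows from \eqref{offdiag} by Young's inequality for sequences.

To prove \eqref{offdiag} we may assume $l\ge l'+2$. Expand in spherical harmonics on the equator $\{t=0\}$. On a component of degree $\ell\le j$, take $m=\ell+(d-2)/2$ and $i=j-\ell$. There $\Pi_j$ acts as the projection of $L^2(dt)$ onto the span of $u_0,\dots,u_i$. Its kernel is given by the Christoffel--Darboux formula
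$$
a_i\,\frac{u_{i+1}(t)u_i(t')-u_i(t)u_{i+1}(t')}{t-t'}.
$$
On the relevant set $|t-t'|\ge2^{-l'-2}$. By Lemma \ref{lem:slab}, the Hilbert--Schmidt norm of the restricted kernel is
$$
\lesssim a_i2^{l'}(2^{-l}/a_i)^{1/2}(2^{-l'}/a_i)^{1/2}=2^{(l'-l)/2}.
$$
The components are orthogonal, so \eqref{offdiag} follows.
\end{proof}

The necessary condition is obtained by blowing up at a most singular point, as in Kenig, Stanton and Tomas \cite{KST}, and then using Herz's example \cite{He}. For $W=\mathbb Z_2^{d+1}$ it is in \cite{DX1}.

\begin{proof}[Proof of Proposition \ref{prop:nec}]
By duality, assume $p<2$. Let $x_*$ attain the maximum defining $\gamma_*$. Let $\mathcal D$ be the space of even functions in $C_c^\infty(\R)$, and let $|\cdot|_p$ be the norm in $L^p((0,\infty),t^{N-1}dt)$. The Bessel operator $\mathcal B=-\partial_t^2-\frac{N-1}t\partial_t$ is essentially self-adjoint on $\mathcal D$ and is diagonalized by the Hankel transform.

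For $\phi\in\mathcal D$ put $\phi_n(y)=\phi(n\dist(y,Wx_*))$. For large $n$ this function is smooth and $W$-invariant. In polar coordinates $(t,\omega)$ about $x_*$, the density of $\mu$ is $(\sin t)^{N-1}$ times a function of $\omega$ times a smooth positive function on a neighbourhood of $x_*$. Hence $n^{N/p}\|\phi_n\|_p\to c^{1/p}|\phi|_p$ for some $c>0$, and likewise for every other exponent.

On smooth invariant functions, $\mathcal B_n=n^{-2}\sum_j(j+\lambda)^2\proj_j$ acts as $n^{-2}(\lambda^2-h^{-2}\operatorname{div}h^2\nabla)$. Therefore $\mathcal B_n\phi_n-(\mathcal B\phi)_n$ is $O(1/n)$, and it is supported within $O(1/n)$ of $Wx_*$. We claim that
\begin{equation}\label{limit}
n^{N/2}\|F(\mathcal B_n)\phi_n-\psi_n\|_2\to c^{1/2}|F(\mathcal B)\phi-\psi|_2,\qquad\phi,\psi\in\mathcal D,
\end{equation}
for every $F\in C_0[0,\infty)$. For $F(u)=1/(1+u)$ this is clear when $\phi\in(1+\mathcal B)\mathcal D$, and it extends to all $\phi$ by density. Approximating $F(\mathcal B)\phi$ by elements of $\mathcal D$, we see that the functions satisfying \eqref{limit} form a closed algebra. The claim follows by the Stone--Weierstrass theorem.

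Take $F(u)=(1-\sqrt u)_+^\delta$. Since $\delta>0$, we have $\|S_n^\delta-F(\mathcal B_n)\|_{2\to2}\to0$. If the $S_n^\delta$ were uniformly bounded on invariant functions, polarization of \eqref{limit} would give
$$
|\langle F(\mathcal B)\phi,\psi\rangle|\lesssim|\phi|_p|\psi|_{p'},
$$
where $p'$ is the conjugate exponent. By density this extends to even Schwartz functions $\phi$. Choose $\phi$ whose Hankel transform is a smooth bump equal to $1$ near $1$ and vanishing near $0$. The asymptotics of Bessel functions give, with $C\ne0$,
$$
F(\mathcal B)\phi(t)=Ct^{-(N+1)/2-\delta}\big(\cos(t-t_0)+o(1)\big),\qquad t\to\infty.
$$
This lies in $L^p(t^{N-1}dt)$ only if $\delta>N(1/p-1/2)-1/2$, a contradiction.
\end{proof}

\section{Kernel estimates}\label{sec:ker}

It remains to prove Theorem \ref{thm:trans}. Let $\alpha_0,\dots,\alpha_d$ be the simple roots. We use $x_i=\alpha_i(x)$ as coordinates, so that the positive chamber is $\{x_i>0\text{ for all }i\}$. Every positive root is a combination of the $\alpha_i$ with nonnegative coefficients. Fix $y$ with $\alpha(y)\ne0$ for all $\alpha\in R$. On the positive chamber, collect the reflected copies of the Dunkl kernel in the vector $\Phi=(\Phi_w)_{w\in W}$,
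$$
\Phi_w(x)=h(x)h(y)E(ix,wy).
$$
Since $E(i\sigma_\alpha x,wy)=E(ix,\sigma_\alpha wy)$, the eigenvalue equation for $E$ becomes
\begin{equation}\label{system}
\partial_\xi\Phi_w=i\langle\xi,wy\rangle\Phi_w+\sum_{\alpha\in R_+}\kappa(\alpha)\frac{\alpha(\xi)}{\alpha(x)}\,\Phi_{\sigma_\alpha w}.
\end{equation}

\begin{lem}\label{lem:bound}
We have $|\Phi(x)|\lesssim1$, uniformly in $x$ and $y$.
\end{lem}

\begin{proof}
We integrate \eqref{system} along the path $x(t)$ with coordinates $\min(x_i,t)$, $t>0$. It equals $x$ for large $t$. Put $F(t)=|\Phi(x(t))|^2$. As $|E(ix,y)|\le1$,
\begin{equation}\label{start}
F(t)\lesssim t^{2\gamma}h(y)^2.
\end{equation}
Away from the points $t=x_i$, the velocity $\dot x$ is locally constant, and $\alpha(x(t))\ge t\alpha(\dot x)\ge0$ for $\alpha\in R_+$. Call $\alpha$ \emph{active} if $\alpha(\dot x)\ne0$. In that case $\alpha(\dot x)\simeq1$ and $\alpha(x(t))\simeq t$. By \eqref{system},
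\begin{equation}\label{Fprime}
F'=2\sum_{\alpha\in R_+}\sum_{w\in W}\kappa(\alpha)\frac{\alpha(\dot x)}{\alpha(x(t))}\operatorname{Re}u_{\alpha,w},\qquad u_{\alpha,w}=\Phi_{\sigma_\alpha w}\overline{\Phi_w}.
\end{equation}

Label the pair $(\alpha,w)$ by the positive root $\beta=\pm w^{-1}\alpha$. Then $\kappa(\alpha)=\kappa(\beta)$, $|\alpha(wy)|=|\beta(y)|$ and $\sigma_\alpha w=w\sigma_\beta$. By the Cauchy--Schwarz inequality, the terms in \eqref{Fprime} with a given label $\beta$ contribute at most $2\kappa(\beta)F/t$.

There is a better bound when $t|\beta(y)|$ is large. By \eqref{system},
$$
u_{\alpha,w}'=-2i\alpha(\dot x)\alpha(wy)u_{\alpha,w}+O(F/t).
$$
So, for active $\alpha$,
\begin{equation}\label{parts}
\frac{\alpha(\dot x)}{\alpha(x(t))}u_{\alpha,w}=\Big(\frac{i\,u_{\alpha,w}}{2\alpha(x(t))\alpha(wy)}\Big)'+O\Big(\frac F{t^2|\beta(y)|}\Big).
\end{equation}
The expression being differentiated is $O(F/(t|\beta(y)|))$.

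Fix a large constant $A$. Call $\beta$ \emph{fast} at time $t$ if $t|\beta(y)|>A$, and \emph{slow} otherwise. The points $x_i$ and $A/|\beta(y)|$ cut $(0,\infty)$ into a bounded number of intervals. On each of them, apply \eqref{parts} to the active terms with fast labels, and move the derivatives to the left side of \eqref{Fprime}. This gives a function $\widetilde F$ with
$$
|\widetilde F-F|\le CF\sum_{\beta\text{ fast}}\frac1{t|\beta(y)|}\le\frac F2,
$$
provided $A$ is large enough, and with
$$
\widetilde F'\le\Big(\sum_{\beta\text{ slow}}\frac{2\kappa(\beta)}t+C\sum_{\beta\text{ fast}}\frac1{t^2|\beta(y)|}\Big)\widetilde F.
$$
The second sum has bounded integral over $(0,\infty)$. Take $t_0>0$ smaller than all the cut points, and apply Gronwall's inequality on each interval in turn. We obtain
$$
|\Phi(x)|^2\lesssim F(t_0)\prod_{\beta\in R_+}\Big(\frac A{t_0|\beta(y)|}\Big)^{2\kappa(\beta)}.
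$$
By \eqref{start} the right side is bounded.
\end{proof}

The same system now splits the kernel into plane waves with smooth coefficients.

\begin{lem}\label{lem:struct}
Let $Y_0,\dots,Y_d>0$ and $t=(x_i/Y_i)_i$. There are functions $b_w(t,y)$, $w\in W$, smooth in $t\in\R^{d+1}$ and measurable in $y$, such that
$$
h(x)h(y)E(ix,y)=\sum_{w\in W}e^{i\langle x,wy\rangle}b_w(t,y),\qquad t\in[1/8,16]^{d+1}.
$$
Each derivative of $b_w$ in $t$, including that of order zero, is bounded independently of $y$ and of the $Y_i$.
\end{lem}

\begin{proof}
Define $\xi_w\in\R^{d+1}$ by $\xi_w\cdot t=\langle x,wy\rangle$. In the variable $t$, \eqref{system} reads
$$
\partial_{t_l}\Phi_w=i\xi_{w,l}\Phi_w+\sum_{\alpha\in R_+} B_{l,\alpha}\Phi_{\sigma_\alpha w},\qquad
B_{l,\alpha}(t)=\frac{\kappa(\alpha)\,c_{\alpha,l}Y_l}{\sum_ic_{\alpha,i}Y_it_i},
$$
where $\alpha=\sum_i c_{\alpha,i}\alpha_i$. As $c_{\alpha,i}\ge0$, the functions $B_{l,\alpha}$ and their derivatives are bounded on $\Omega=(1/16,32)^{d+1}$, uniformly in the $Y_i$. For $\chi\in C_c^\infty(\Omega)$,
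$$
i(\xi_l-\xi_{w,l})\F(\chi\Phi_w)(\xi)=\F\big((\partial_l\chi)\Phi_w\big)(\xi)+\sum_\alpha\F\big(\chi B_{l,\alpha}\Phi_{\sigma_\alpha w}\big)(\xi).
$$
The terms on the right have the same form as $\F(\chi\Phi_w)$. Iterate $M$ times, each time choosing $l$ so that the factor on the left is largest. Then Lemma \ref{lem:bound} gives
$$
|\F(\chi\Phi_{\mathrm{id}})(\xi)|\lesssim\big(1+\min_w|\xi-\xi_w|\big)^{-M}.
$$
Take $\chi=1$ on $[1/8,16]^{d+1}$. Partition $\R^{d+1}$ into sets $\Omega_w$ on which $\xi_w$ is a nearest point among the $\xi_{w'}$, breaking ties by a fixed ordering of $W$. By Fourier inversion, the functions
$$
b_w(t,y)=(2\pi)^{-d-1}\int_{\Omega_w}\F(\chi\Phi_{\mathrm{id}})(\xi)\,e^{i(\xi-\xi_w)\cdot t}\,d\xi
$$
have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trans}]
\emph{Step 1: localization.} Cover $\S$ by balls $B=B(x^0,c_0r)$ with $c_0r$-separated centres. The sets $B^*=\{\dist(\cdot,Wx^0)\le3r\}$ have bounded overlap, and $T_kf$ on $B$ depends only on $f$ on $B^*$. So it suffices to estimate $\|\mathbf 1_BT_kf\|_p$ for $f$ supported in $B^*$. Put $H=\prod_{R_+}(|\alpha(x^0)|+r)^{\kappa(\alpha)}$. Then $h\lesssim H$ on $B$, and $\mu(B)\simeq\mu(B^*)\simeq r^dH^2$.

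The part of $B$ where $|\alpha(x)|\le rL^{-pN}$ for some root has measure $\lesssim L^{-pN}\mu(B)$. By Proposition \ref{prop:point}, the $L^p(\mu)$ norm of $T_kf$ over this part is $\lesssim\|f\|_p$. On the rest $B'$ of $B$,
\begin{equation}\label{hlow}
h\gtrsim L^{-pN\gamma}H.
\end{equation}
In each chamber, $B'$ meets $\lesssim\log^{d+1}(2+L)$ boxes $Q=\{X_i\le x_i\le2X_i\}$ with dyadic $X_i$. Here $x_i$ are the coordinates given by the simple roots of that chamber. We may take the chamber to be the positive one. It thus suffices to show that
\begin{equation}\label{goal}
\|\mathbf 1_{B'\cap Q}T_kf\|_p\lesssim L^\beta\|f\|_p.
\end{equation}

\emph{Step 2: a frequency cutoff.} Extend $k$ by zero to $\R$, and write
\begin{equation}\label{chirp}
k(1-r^2v)=n^\lambda r^{-\lambda-1}e^{-iL\varphi(v)}g(\varphi(v)),\qquad\varphi(v)=r^{-1}\arccos(1-r^2v).
\end{equation}
On the interval where $\varphi\in[1/4,3]$, all derivatives of $\varphi$ are bounded uniformly in $r$, and $\varphi'=r/\sin(r\varphi)\simeq1$. Where $\varphi\in[1/2,2]$, we have $\varphi'\in[1/2,3]$.

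Put $\nu=n/r$, and let $\psi\in C_c^\infty(1/8,8)$ equal $1$ on $[1/4,4]$. Split $k=k^\flat+k^\sharp$, where $\F k^\flat(z)=\psi(z/\nu)\F k(z)$. For $z/\nu\notin[1/4,4]$ the integral defining $\F k(z)$ has no stationary point. Integration by parts therefore gives, for every $M_1$,
$$
|k^\sharp(1-r^2v)|\lesssim n^\lambda r^{-\lambda-1}L^{-M_1}(1+|v|)^{-M_1}.
$$
By \eqref{young}, $\|T_{k^\sharp}\|_{p\to p}\lesssim1$. So we may replace $k$ by $k^\flat$ in \eqref{goal}.

\emph{Step 3: separation of the variables.} By Fourier inversion and the homogeneity of $h$,
$$
h(x)h(y)K_{k^\flat}(x,y)=\frac1{2\pi}\int\F k(z)\,\psi(z/\nu)\,z^{-\gamma}\,h(zx)h(y)E(izx,y)\,dz.
$$
For $x\in Q$ put $\widetilde x=(x_i/X_i)_i\in[1,2]^{d+1}$. Apply Lemma \ref{lem:struct} at the point $zx$, with $Y_i=\nu X_i$, so that $t=(z/\nu)\widetilde x$.

Let $\chi$ be a fixed cutoff function equal to $1$ on $[1,2]^{d+1}$. The function $\psi(\rho)\rho^{-\gamma}\chi(\widetilde x)b_w(\rho\widetilde x,y)$ is smooth and compactly supported in $(\rho,\widetilde x)$, uniformly in $y$. Hence it equals
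$$
\iint c_w(\tau,\zeta,y)e^{i\tau\rho+i\zeta\cdot\widetilde x}\,d\tau\,d\zeta,\qquad|c_w(\tau,\zeta,y)|\lesssim(1+|\tau|+|\zeta|)^{-M_1},
$$
for every $M_1$. Substituting $\rho=z/\nu$ and integrating in $z$, we arrive at
\begin{equation}\label{super}
h(x)h(y)K_{k^\flat}(x,y)=\sum_{w\in W}\iint e^{i\zeta\cdot\widetilde x}\,G_\tau(\langle x,wy\rangle)\,c_w(\tau,\zeta,y)\,d\tau\,d\zeta,
\end{equation}
where $G_\tau(u)=\nu^{-\gamma}k(u+\tau/\nu)$.

Observe that $\nu^{-\gamma}n^\lambda r^{-\lambda-1}=n^{\lambda_0}r^{-\lambda_0-1}=L^{\lambda_0}r^{-d}$, and that the shift of $u$ replaces $v$ by $v-\tau/L$ in \eqref{chirp}. Let $|\tau|\le cL$, with $c$ a small absolute constant. Then the support stays in the interval where $\varphi\in[1/4,3]$. Moreover, every derivative of $L(\varphi(v-\tau/L)-\varphi(v))$ is $O(|\tau|)$. Thus $G_\tau$ is a $\lambda_0$-wave, and its amplitude has $C^M$ norm $\lesssim(1+|\tau|)^M$.

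\emph{Step 4: the terms with $|\tau|>cL$.} Their contribution to \eqref{super} is $O(L^{-M_2}r^{-d})$ for every $M_2$. By \eqref{hlow}, their contribution to $|T_{k^\flat}f(x)|$ for $x\in B'$ is
$$
\lesssim L^{pN\gamma-M_2}r^{-d}H^{-1}\int_{B^*}|f|h\,dy\lesssim L^{pN\gamma-M_2}\mu(B)^{-1/2}\|f\|_2\lesssim\mu(B)^{-1/p}\|f\|_p,
$$
once $M_2\ge pN\gamma$. This is consistent with \eqref{goal}.

\emph{Step 5: the terms with $|\tau|\le cL$.} Multiplication by $h$ is, up to a constant, an isometry of $L^p(\mu)$ onto $L^p(h^{2-p}dx)$. Put $u=hf$. By \eqref{super}, the remaining part of $hT_{k^\flat}f$ on $Q$ is a constant multiple of
$$
\sum_{w\in W}\iint_{|\tau|\le cL}e^{i\zeta\cdot\widetilde x}\,U_{G_\tau}u_{w,\tau,\zeta}\,d\tau\,d\zeta,\qquad
u_{w,\tau,\zeta}=\big(c_w(\tau,\zeta,\cdot)\,u\big)\circ w^{-1}.
$$
Let $h_1$ be the local weight formed from the positive roots with $|\alpha(x^0)|\le2c_0$. Then $h\simeq h_1$ on $B$, and $h\le h_1$ on all of $\S$. Since $p>2$ and $h$ is $W$-invariant, the hypothesis gives
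\begin{align*}
\|\mathbf 1_BU_{G_\tau}u_{w,\tau,\zeta}\|_{L^p(h^{2-p}dx)}
&\lesssim(1+|\tau|)^ML^\beta\|u_{w,\tau,\zeta}\|_{L^p(h_1^{2-p}dx)}\\
&\lesssim(1+|\tau|+|\zeta|)^{M-M_1}L^\beta\|u\|_{L^p(h^{2-p}dx)}.
\end{align*}
Take $M_1>M+d+2$ and integrate in $\tau$ and $\zeta$. This proves \eqref{goal}.
\end{proof}

With this, Theorems \ref{thm:wave}, \ref{thm:cond} and \ref{thm:main} are established.

\end{document}
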